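\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\renewcommand{\S}{S^1}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The Hunter-Saxton system with indefinite energy:\\ sharp lifespan and global solutions with shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the periodic two-component Hunter-Saxton system with negative coupling constant for arbitrary data in $H^1\times L_2$. We compute the maximal lifespan of weak solutions of finite energy and identify the data for which they are global. If the density is nontrivial, the solution of maximal lifespan is unique, and global conservative solutions of finite energy exist only for the timelike data of Lenells and Wunsch. We then show that every initial datum has a global conservative solution once shocks and concentration of the density are admitted.
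\end{abstract}

\section{Introduction}
The subject of this paper is the two-component Hunter-Saxton system
\begin{align}\label{2hs}
\begin{cases}
m_t+um_x+2u_xm+\kappa\rho\rho_x=0,\qquad m=-u_{xx},\\
\rho_t+(u\rho)_x=0,\\
u(0,x)=u_0(x),\quad \rho(0,x)=\rho_0(x),
\end{cases}
\qquad t>0,\ x\in\S=\R/\mathbb Z,
\end{align}
with $\kappa=-1$. It is a short-wave limit of the two-component Camassa-Holm system \cite{CI} and is related to the Gurevich-Zybin model \cite{P}. Smooth solutions conserve the indefinite energy
$$c=\frac14\int_{\S}(u_{0x}^2-\rho_0^2)\,dx.$$

For $\kappa=1$ the weak theory is well developed. Solutions correspond to great circles on a sphere, and all data of finite energy have global conservative solutions \cite{W,L13}. This extends results for the scalar equation \cite{BC,L07}. A Lipschitz metric is constructed in \cite{N}, uniqueness on the line is proved in \cite{GL}, and a magnetic version is treated in \cite{M}.

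Much less is known for $\kappa=-1$. Guan and Yin \cite{GY} obtained global weak solutions on the line under a sign condition that cannot hold on the circle. Lenells and Wunsch \cite{LW} identified \eqref{2hs} with the geodesic flow on a pseudosphere. They constructed global conservative weak solutions \cite[Theorems 4.1, 4.2]{LW} under the hypotheses
\begin{equation}\label{LWhyp}
c=-1,\qquad |\rho_0|\le u_{0x}+2\quad\text{a.e.}
\end{equation}
They left open the spacelike case $c>0$, the lightlike case $c=0$, and the relaxation of the inequality in \eqref{LWhyp}. We know of no later progress on these questions. Here we answer them, negatively for conservative solutions of finite energy and positively in a larger class.

\subsection*{Outline of the paper}
In Section \ref{explicit}, we define weak solutions of finite energy and write down two explicit ones.

In Section \ref{energy}, we prove that no weak solution outlives these, and that the solution of maximal lifespan is unique (Theorem \ref{sharp}). The proof builds on the method of characteristics developed for the scalar equation by Dafermos \cite{D} and by Cie\'slak and Jamr\'oz \cite{CJ}; see \cite{GL} for $\kappa=1$.

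In Section \ref{main}, we construct global conservative entropy solutions for all data (Theorem \ref{global}). For $\rho_0\not\equiv0$, the results are summarized below, where $\beta$ stands for some real constant.
\begin{center}
\begin{tabular}{l|c}
{\bf Type of solution} & {\bf Exists if and only if}\\ \hline
finite energy, local in time & $|\rho_0|\le(u_{0x}+\beta)_+$\\
finite energy, global & $|\rho_0|=(u_{0x}+\beta)_+$\\
finite energy, global, conservative & $|\rho_0|=u_{0x}+\beta$\\
with shocks, global, conservative & always
\end{tabular}
\end{center}

\subsection*{Notation}
Throughout, $\kappa=-1$, $\rho_0\in L_2(\S)$, and $u_0\in H^1(\S)$ with $u_0(0)=0$. Functions and measures on $\S$ are identified with periodic ones on $\R$, and integrals without limits are taken over one period. We write $f_+=\max(f,0)$, and $X_\#\nu$ for the image of a measure $\nu$ under $X$. Particle labels are denoted by $\xi$. We set
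$$P=\tfrac12(u_{0x}+\rho_0),\qquad Q=\tfrac12(u_{0x}-\rho_0),$$
so that $\int(P+Q)=0$ and $\int PQ=c$. We often use that two absolutely continuous functions which agree on a measurable set have equal derivatives a.e.\ on that set.

\section{Explicit solution formulae}\label{explicit}

\begin{defn}\label{weak}
Let $0<T\le\infty$. A pair $(u,\rho)$ is a \emph{weak solution (of finite energy)} of \eqref{2hs} on $[0,T)$ if
\begin{enumerate}[$(a)$]
\item $u\in C([0,T)\times\S)$, and $u_x,\rho\in L_2((0,T')\times\S)$ for all $T'<T$;
\item in the sense of distributions, with initial values $(u_0,\rho_0)$,
\begin{equation}\label{weakeq}
u_t+uu_x=F,\qquad \rho_t+(u\rho)_x=0,
\end{equation}
where, for some $h\in L_{1,\rm loc}([0,T))$,
$$F=\frac12\int_0^x(u_x^2-\rho^2)\,dy-2\gamma(t)x+h(t),\qquad \gamma(t)=\frac14\int(u_x^2-\rho^2)\,dx.$$
\end{enumerate}
The solution is \emph{conservative} if $\gamma=c$ a.e., and \emph{normalized} if $h=0$ and $u(t,0)=0$.
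\end{defn}

Every weak solution in the sense of \cite[Definition 1]{LW} satisfies Definition \ref{weak}. We always take $t\mapsto\rho(t)$ continuous with values in the distributions.

Given a locally integrable function $\gamma$, let $y_1,y_2$ solve
$$y''+\gamma y=0,\qquad y_1(0)=y_2'(0)=1,\quad y_1'(0)=y_2(0)=0,$$
and let $t_1\le\infty$ be the first positive zero of $y_2$. On $(0,t_1)$ the function
$$\sigma=-y_1/y_2,\qquad \sigma'=y_2^{-2},$$
increases from $-\infty$. It tends to $+\infty$ at $t_1$ if $t_1$ is finite. Put
$$a=y_1+Py_2=y_2(P-\sigma),\qquad b=y_1+Qy_2=y_2(Q-\sigma),$$
so that $a'b-ab'=\rho_0$. A label $\xi$ is \emph{alive} at time $t$ if $a(\cdot,\xi)$ and $b(\cdot,\xi)$ are positive on $[0,t]$. For $t>0$ this means that $t<t_1$ and $\sigma(t)<\min(P,Q)(\xi)$. Hence
\begin{equation}\label{Mdef}
\int_{\rm alive}ab\,d\xi=y_2^2M(\sigma),\qquad M(\sigma):=\int(P-\sigma)_+(Q-\sigma)_+\,d\xi .
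\end{equation}
For $\rho_0\not\equiv0$ we define
\begin{equation}\label{times}
\sigma_*=\essinf_{\{\rho_0\ne0\}}\min(P,Q),\qquad
T_w=\int_{-\infty}^{\sigma_*}\frac{d\sigma}{M(\sigma)},\qquad
T_c=\int_{-\infty}^{\sigma_*}\frac{d\sigma}{\sigma^2+c},
\end{equation}
with $T_w=T_c=0$ if $\sigma_*=-\infty$. Since $P=Q$ on $\{\rho_0=0\}$, we have
$$0<M(\sigma)\le\int(P-\sigma)(Q-\sigma)\,d\xi=\sigma^2+c\qquad\text{for }\sigma<\sigma_*.$$
Thus $T_c\le T_w$. For $\rho_0\equiv0$ we put $T_c=\infty$.

Part $(i)$ of the next proposition is the geodesic of \cite{LW}. In part $(ii)$, collapsed particles are discarded, as in the dissipative solutions of \cite{BC}.

\begin{prop}\label{expli}
The formulae
\begin{equation}\label{phi}
\varphi(t,\xi)=\int_0^\xi J(t,\eta)\,d\eta,\qquad u(t,\varphi)=\varphi_t,\qquad \rho(t,\varphi)=\rho_0/J
\end{equation}
define a normalized weak solution in each of the following cases.
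\begin{enumerate}[$(i)$]
\item On $[0,T_c)$, with $\gamma\equiv c$ and $J=ab$. This solution is conservative.
\item For $\rho_0\not\equiv0$, on $[0,T_w)$, with $J=a_+b_+$ and $y_1,y_2$ determined by
$$t=\int_{-\infty}^{\sigma(t)}\frac{d\sigma}{M(\sigma)},\qquad y_2=M(\sigma)^{-1/2},\qquad y_1=-\sigma y_2.$$
If $T_w=\infty$, then $u_x,\rho\in L_\infty([0,\infty);L_2(\S))$.
\end{enumerate}
\end{prop}

\begin{proof}
In case $(i)$ we have $\int J=y_1^2+cy_2^2=1$, and so $\sigma'=\sigma^2+c$. Thus, if $\rho_0\not\equiv0$, then $\sigma(t)<\sigma_*$ for $t<T_c$. In any event $J\ge0$.

In case $(ii)$ write $\sigma=-\cot\theta$, $\sigma_*=-\cot\theta_*$, and
$$L(\theta)=\int(\cos\theta+P\sin\theta)_+(\cos\theta+Q\sin\theta)_+\,d\xi=\sin^2\theta\,M(\sigma).$$
For $\theta\le\theta_*$ the positive parts can be dropped on $\{\rho_0\neq0\}$, and elsewhere the integrand is the square of a positive part. Hence $L\in C^{1,1}([0,\theta_*])$, with $L(0)=1$ and $L'(0)=0$. We have $\theta'=L(\theta)$ and $y_1+iy_2=L(\theta)^{-1/2}e^{i\theta}$. So $y_1,y_2$ are the fundamental solutions for the bounded coefficient $\gamma=L^2-\frac14L'^2+\frac12LL''$. Again $\int J=1$, by \eqref{Mdef}.

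In both cases $J$ vanishes only where $\rho_0=0$, that is, where $a=b$. Hence $J$ is $C^{1,1}$ in $t$, $J_t=0$ on $\{J=0\}$, and
$$J_{tt}=2a'b'\one_{\{J>0\}}-2\gamma J\quad\text{a.e.}$$
Integrating in $\xi$ gives $\gamma=\int_{\{J>0\}}a'b'$ for a.e.\ $t$. The function $u$ is well defined, continuous, and absolutely continuous in $x$. On $\{J>0\}$,
$$u_x\circ\varphi=J_t/J,\qquad J\,(u_x^2-\rho^2)\circ\varphi=4a'b'.$$
Therefore $\gamma=\frac14\int(u_x^2-\rho^2)$ and $\varphi_{tt}=F\circ\varphi$ for a.e.\ $t$.

On $\{\rho_0\neq0\}$ we have $\min(a,b)\ge\delta:=y_1+\sigma_*y_2>0$ and $\max(a,b)\ge|\rho_0|y_2$. Thus
$$\|\rho\|_{L_2}^2=\int\frac{\rho_0^2}{J}\le\min\Bigl\{\frac{\|\rho_0\|_{L_2}^2}{\delta^2},\frac{\|\rho_0\|_{L_1}}{\delta y_2}\Bigr\},\qquad \|u_x\|_{L_2}^2=4\gamma+\|\rho\|_{L_2}^2 .$$
These quantities are locally bounded. If $T_w=\infty$ in case $(ii)$, then $M(\sigma_*)=0$. As $M$ is locally Lipschitz, $\delta y_2=(\sigma_*-\sigma)/M(\sigma)$ is then bounded below for $t\ge1$, so the bounds are uniform.

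Finally, for a test function $\psi$, differentiating $\int\psi(\varphi)\varphi_tJ\,d\xi$ and $\int\psi(\varphi)\rho_0\,d\xi$ in $t$ gives \eqref{weakeq}.
\end{proof}

\section{Weak solutions of finite energy}\label{energy}

\subsection{Preliminaries}
In this subsection $(u,\rho)$ satisfies Definition \ref{weak} on a compact interval $[0,T']$, endpoint included. We do not use $u_0(0)=0$. The functions $y_1,y_2,a,b$ are formed with the energy $\gamma(t)$ of this solution. A \emph{characteristic} is a $C^1$ solution of $x'=u(t,x)$. A time $t$ is \emph{regular} if $u_x(t),\rho(t)\in L_2(\S)$.

\begin{lem}\label{char}
Along any characteristic, $x'$ is absolutely continuous and $x''=F(t,x)$. For any two characteristics, $\int_{x_1(t)}^{x_2(t)}\rho(t,y)\,dy$ has the same value at all regular times.
\end{lem}

\begin{proof}
Let a subscript $\epsilon$ denote convolution in $x$ with a standard mollifier $\eta_\epsilon$, and put
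$$R_\epsilon[f;x](t)=\int_\R\bigl(u(t,x(t))-u(t,y)\bigr)f(t,y)\,\eta_\epsilon(x(t)-y)\,dy.$$
By \eqref{weakeq},
$$\frac{d}{dt}u_\epsilon(t,x(t))=F_\epsilon(t,x(t))+R_\epsilon[u_x;x],\qquad
\frac{d}{dt}\int_{x_1}^{x_2}\rho_\epsilon\,dy=R_\epsilon[\rho;x_2]-R_\epsilon[\rho;x_1].$$
By the Cauchy-Schwarz inequality, $|R_\epsilon[f;x]|\le C\|u_x\|_{L_2(I)}\|f\|_{L_2(I)}$ with $I=[x(t)-\epsilon,x(t)+\epsilon]$. For $f=u_x$ and $f=\rho$ this tends to zero in $L_1(0,T')$ by dominated convergence.
\end{proof}

Characteristics need not be unique, so we select a flow. Fix a characteristic $x_0$ starting at $0$, taking $x_0\equiv0$ if the solution is normalized. For $0\le\xi<1$, let $X(\cdot,\xi)$ be the largest characteristic from $\xi$ that does not exceed $x_0+1$. Extend by $X(t,\xi+1)=X(t,\xi)+1$. Then $X(t,\cdot)$ is nondecreasing and right-continuous, and $X(t,0-)\le x_0(t)\le X(t,0)$.

\begin{lem}\label{flow}
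\begin{enumerate}[$(i)$]
\item For every $t$, we have $X_\xi(t,\xi)=ab$ for a.e.\ $\xi$ alive at time $t$. If $t$ is regular, then also $u_x(t,X)=(ab)'/(ab)$ and $\rho(t,X)=\rho_0/(ab)$ for a.e.\ such $\xi$.
\item Almost every label with $\rho_0(\xi)\ne0$ is alive at time $T'$.
\end{enumerate}
\end{lem}

\begin{proof}
For $f\in L_1(\S)$, let $[f]_t$ be the measure that gives to $(\xi,\xi']$ the mass $\int_{X(t,\xi)}^{X(t,\xi')}f\,dx$. It is the image of $f\,dx$ under the generalized inverse of $X(t,\cdot)$. Lemma \ref{char} gives
\begin{equation}\label{meas}
[1]_t=(1+tu_{0x})\,d\xi+\int_0^t(t-s)[F_x(s)]_s\,ds,
\end{equation}
and, at regular times,
\begin{equation}\label{meas2}
[u_x(t)]_t=u_{0x}\,d\xi+\int_0^t[F_x(s)]_s\,ds,\qquad [\rho(t)]_t=\rho_0\,d\xi.
\end{equation}
Since $F_x\in L_1((0,T')\times\S)$, the map $t\mapsto[1]_t$ is continuous in total variation. Hence a Lebesgue null set $N$ that carries the singular parts of $[1]_t$ for rational $t$ carries them for all $t$. Outside $N$ the function $X(t,\cdot)$ has no jumps. So there $[f]_t=f(X)J\,d\xi$, where $J=X_\xi$.

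Restrict \eqref{meas} and \eqref{meas2} to the complement of $N$. We obtain a version of $J$ such that, for a.e.\ $\xi$, the function $J(\cdot,\xi)$ is nonnegative and belongs to $W^{2,1}(0,T')$, with $J(0)=1$ and $J_t(0)=u_{0x}$. It satisfies
$$J_{tt}=F_x(t,X)J,\qquad J_t=u_x(t,X)J,\qquad \rho_0=\rho(t,X)J,$$
where the last two identities hold a.e.\ in $\xi$ at every regular time. As long as $J>0$, it follows that
$$J_{tt}=\frac{J_t^2-\rho_0^2}{2J}-2\gamma J.$$
Thus $(J_t\pm\rho_0)/J$ solve the Riccati equation $z'=-\frac12z^2-2\gamma$ with initial values $2P$ and $2Q$. They therefore equal $2a'/a$ and $2b'/b$. Hence $J=ab$ up to the first zero of either side, which proves $(i)$.

If $\rho_0(\xi)\ne0$, then $J(t,\xi)>0$ for a.e.\ $t$. Moreover,
$$\int_0^{T'}\!\!\int_{\{\rho_0\neq0\}}\frac{\rho_0^2}{J}\,d\xi\,dt\le\int_0^{T'}\!\!\int\rho^2\,dx\,dt<\infty.$$
A nonnegative Lipschitz function on $[0,T']$ with integrable reciprocal has no zero. This proves $(ii)$.
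\end{proof}

\subsection{Lifespan and uniqueness}

\begin{thm}\label{sharp}
Let $\rho_0\not\equiv0$, and let $T_w,T_c$ be given by \eqref{times}.
\begin{enumerate}[$(i)$]
\item A weak solution on $[0,T)$ exists if and only if $T\le T_w$. A conservative one exists if and only if $T\le T_c$.
\item If $T_w>0$, then Proposition \ref{expli}$(ii)$ gives the only normalized weak solution on $[0,T_w)$.
\item We have
\begin{align*}
T_w>0&\iff|\rho_0|\le(u_{0x}+\beta)_+\ \text{ a.e., for some }\beta\in\R,\\
T_w=\infty&\iff|\rho_0|=(u_{0x}+\beta)_+\ \text{ a.e., for some }\beta\in\R,\\
T_c=\infty&\iff|\rho_0|=u_{0x}+\beta\ \text{ a.e., for some }\beta\in\R.
\end{align*}
In the last case $c=-\beta^2/4<0$.
\end{enumerate}
\end{thm}

\begin{proof}
{\it Proof of $(i)$.} Existence is Proposition \ref{expli}. Conversely, consider a weak solution on $[0,T)$. By Lemma \ref{flow}$(ii)$, $y_2$ has no zero in $(0,T)$ and $\sigma(t)\le\sigma_*$ there. The inequality is strict because $\sigma$ is strictly increasing. Since $\int X_\xi\,d\xi\le1$, Lemma \ref{flow}$(i)$ and \eqref{Mdef} give $y_2^2M(\sigma)\le1$, that is,
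\begin{equation}\label{key}
\sigma'\ge M(\sigma).
\end{equation}
Hence $t\le\int_{-\infty}^{\sigma(t)}d\sigma/M\le T_w$ for all $t<T$. If the solution is conservative, then $\sigma'=\sigma^2+c$, and so $T\le T_c$.

\smallskip\noindent
{\it Proof of $(ii)$.} It suffices to show that equality holds in \eqref{key}. Indeed, $y_1$ and $y_2$ are then those of Proposition \ref{expli}$(ii)$, and $a_+b_+\,d\xi$ exhausts the mass of $[1]_t$. So $X(t,\cdot)$ is continuous, $X(t,0)=x_0(t)=0$, and $X=\varphi$. This determines $u$, and Lemma \ref{flow} determines $\rho$.

If $T_w<\infty$, equality follows from $\int_0^{T_w}\sigma'/M(\sigma)\,dt\le T_w$.

Let $T_w=\infty$, and fix a regular time $t_0>0$. Lemma \ref{flow} applies to the solution restarted at $t_0$. It also applies backward from $t_0$, because $(-u,\rho)(t_0-t)$ is again a weak solution. Let $\tilde a(t,x)$ and $\tilde b(t,x)$ solve $y''+\gamma y=0$ with value $1$ and derivatives $\frac12(u_x\pm\rho)(t_0,x)$ at $t_0$.

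We claim that $\tilde a,\tilde b>0$ on $[0,t_0]$ for a.e.\ $x$. Where $\rho(t_0,x)\ne0$, this is Lemma \ref{flow}$(ii)$ backward in time. Elsewhere $\tilde a=\tilde b$. If $\tilde a$ vanishes at some $t'\in[0,t_0)$, then it is a positive multiple of $y_2(\sigma-\sigma(t'))$, or of $y_2$ if $t'=0$. So $\tilde a\ge k(x)y_2$ on $[t_0,\infty)$ with $k(x)>0$. If this happened on a set of positive measure, Lemma \ref{flow}$(i)$ forward from $t_0$ would bound $y_2$ on $[t_0,\infty)$. Then $\sigma'=y_2^{-2}$ would be bounded below, contradicting $\sigma<\sigma_*$. The claim follows.

Let $G(x)$ be the position at time $0$ of the backward flow from $(t_0,x)$. By Lemma \ref{flow}$(i)$ and the identity $\tilde a'\tilde b-\tilde a\tilde b'=\rho(t_0,x)$, we have for a.e.\ $x$
$$G'=\tilde a(0)\tilde b(0),\qquad P\circ G=\tilde a'(0)/\tilde a(0),\qquad Q\circ G=\tilde b'(0)/\tilde b(0).$$
Hence $a(t,G)=\tilde a(t)/\tilde a(0)$ and $b(t,G)=\tilde b(t)/\tilde b(0)$. So $G(x)$ is alive at time $t_0$, and $(ab)(t_0,G)\,G'=1$. As $G$ is nondecreasing, a change of variables gives $\int_{\rm alive}(ab)(t_0,\xi)\,d\xi\ge1$. Thus equality holds in \eqref{key} for a.e.\ $t_0$, and by continuity for all $t_0$.

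\smallskip\noindent
{\it Proof of $(iii)$.} Note that $2\min(P,Q)=u_{0x}-|\rho_0|$. So $\sigma_*\ge-\beta/2$ is equivalent to $|\rho_0|\le(u_{0x}+\beta)_+$, which gives the first equivalence.

Now let $\sigma_*$ be finite. The two denominators in \eqref{times} are locally Lipschitz and behave like $\sigma^2$ at $-\infty$. Each integral therefore diverges exactly when its denominator vanishes at $\sigma_*$. The condition $M(\sigma_*)=0$ means that $\min(P,Q)\le\sigma_*$ a.e., that is, $|\rho_0|=(u_{0x}-2\sigma_*)_+$. The number $\sigma_*^2+c$ is the integral of the nonnegative function $(P-\sigma_*)(Q-\sigma_*)$. It vanishes exactly when $|\rho_0|=u_{0x}-2\sigma_*$. Conversely, either equality in $(iii)$ forces $\sigma_*=-\beta/2$. In the last case $\beta=\int|\rho_0|>0$ and $c=-\sigma_*^2$.
\end{proof}

\begin{rem}
1. Under \eqref{LWhyp}, the function $(u_{0x}+2)^2-\rho_0^2$ is nonnegative and has integral $4c+4=0$. So \eqref{LWhyp} is equivalent to $|\rho_0|=u_{0x}+2$. Up to scaling, these are the only data with $\rho_0\not\equiv0$ that have a global conservative solution of finite energy.

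2. Without conservation, global solutions of finite energy exist for all three signs of $c$. Indeed, take $u_0\not\equiv0$ and $\rho_0=(u_{0x}+\beta)_+$. Then $c>0$ for $\beta=0$, and $c\to-\infty$ continuously as $\beta\to\infty$.

3. For smooth data with $\{\rho_0\ne0\}$ dense, $T_w=T_c$ is the classical breakdown time. Such solutions have no continuation of finite energy.

4. The sets $\{|\rho_0|\le(u_{0x}+k)_+\}$, $k\in\mathbb N$, are closed and nowhere dense in the space of data. So, in the sense of Baire category, generic data have no weak solution of finite energy on any time interval.
\end{rem}

\section{Global weak solutions with shocks}\label{main}

\subsection{Preliminaries}
By Theorem \ref{sharp}, a global theory for all data requires a larger class of solutions. As in the case $\kappa=1$ \cite{N,GL}, we record the energy in a measure $\mu$, which is now signed. We also let $u$ jump and $\rho$ concentrate.

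For $u\in BV(\S)$, let $u_\pm$ be the one-sided limits and $\bar u=\frac12(u_-+u_+)$. Vol'pert's chain rule \cite{V} states that $\bar u\,u_x=(u^2/2)_x$. Transport of measures by $\bar u$ is customary for $\delta$-shocks \cite{LF}. We write $\nu^{ac}$ for the density of the absolutely continuous part of a measure $\nu$.

\begin{defn}\label{entropy}
A triple $(u,\rho,\mu)$ is a \emph{global conservative entropy solution} of \eqref{2hs} if
\begin{enumerate}[$(a)$]
\item $u\in C([0,\infty);L_1(\S))$ is locally bounded in time with values in $BV(\S)$, and $u_-\ge u_+$;
\item $\rho(t)$ and $\mu(t)$ are finite signed measures, weakly continuous in $t$, and $(u,\rho,\mu)(0)=(u_0,\rho_0,u_{0x}^2-\rho_0^2)$;
\item for some locally bounded $F$ with $F_x=\frac12\mu-2c$, in the sense of distributions,
$$u_t+(u^2/2)_x=F,\qquad\rho_t+(\bar u\rho)_x=0,\qquad\mu_t+(\bar u\mu)_x+4cu_x=0;$$
\item for every $t\ge0$, we have $\mu(t)(\S)=4c$ and $\mu^{ac}=(u_x^{ac})^2-(\rho^{ac})^2$ a.e.
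\end{enumerate}
\end{defn}

The third equation in $(c)$ is the local energy balance of smooth solutions. The singular parts of $u_x$ and $\rho$ are never squared; all concentrated energy is carried by $\mu$.

\begin{thm}\label{global}
For all initial data $(u_0,\rho_0)\in H^1(\S)\times L_2(\S)$ with $u_0(0)=0$, there is a global conservative entropy solution of \eqref{2hs}. On $[0,T_c)$ it coincides with the solution of Proposition \ref{expli}$(i)$. If $c>0$, then for $t\ge\pi/\sqrt c$ the function $u$ is continuous and periodic in time with period $\pi/\sqrt c$, and $\rho(t)$ is purely atomic.
\end{thm}

The proof occupies the rest of the section. From now on $\gamma\equiv c$. Thus $t_1=\pi/\sqrt c$ if $c>0$, and $t_1=\infty$ otherwise.

A \emph{state} is a pair $(A,B)$ of absolutely continuous functions on $\R$ such that $A$ and $B-c\xi$ are periodic. For a state we put $S=A'$, $\Pi=B'$, $\Delta=S^2-\Pi$, and
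\begin{equation}\label{Y}
Y=y_1^2\,\xi+2y_1y_2A+y_2^2B,\qquad U=\partial_tY,\qquad\Phi=\partial_t^2Y.
\end{equation}
Here $A$ and $B$ are always held fixed in the time derivatives. We further put
$$J=Y_\xi,\qquad V=U_\xi,\qquad E=y_1'^2+2y_1'y_2'S+y_2'^2\Pi.$$
For each $t$, the map $(\xi,A,B)\mapsto(Y,U,\Phi)$ is a linear isomorphism of $\R^3$. Direct computation gives $\partial_t\Phi=-4cU$ and
\begin{gather}
\Phi_\xi=2E-2cJ,\qquad V^2-4JE=4\Delta,\label{id1}\\
y_2'^2J-y_2y_2'V+y_2^2E=1,\qquad Y-y_2y_2'U+\tfrac12y_2^2\Phi=\xi.\label{id2}
\end{gather}
For $0<t<t_1$ we also have
\begin{equation}\label{id3}
j:=J/y_2^2=(\sigma-S)^2-\Delta,\qquad V=2(y_2'/y_2)J+2(\sigma-S).
\end{equation}
The initial state is $A_0=u_0/2$, $B_0=\int_0^\xi PQ$. It has $\Delta=\rho_0^2/4$, and its function $Y$ is $\varphi=\int_0^\xi ab$, which is now defined for all $t$.

Suppose that $Y(t,\cdot)$ is nondecreasing. A \emph{cluster} is a maximal nondegenerate interval on which it is constant. We define $u$ and $F$ by $u\circ Y=U$ and $F\circ Y=\Phi$ outside the clusters. Then $u$ and $F$ are periodic functions of bounded variation, continuous except at the images of clusters, and
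\begin{equation}\label{push}
u_x=Y_\#(V\,d\xi),\qquad\mu:=2F_x+4c=Y_\#(4E\,d\xi).
\end{equation}

\subsection{Front tracking}
The idea is to interpolate the state affinely across each shock. When the jump of $u$ has decayed to zero, the stored energy is released as an expanding wave. Clusters that split again are familiar from the repulsive Euler-Poisson system \cite{BGSW}, where the law of motion of a cluster is different.

\begin{lem}\label{front}
Every piecewise affine state extends to a family of states $(A,B)(t)$, $t\ge0$, with the following properties. Here $X(t,\cdot)$ denotes the function $Y(t,\cdot)$ of the state $(A,B)(t)$.
\begin{enumerate}[$(i)$]
\item $X(t,\cdot)$ is nondecreasing, and $(A,B)(t)$ arises from $(A,B)(0)$ by finitely many affine interpolations over intervals, repeated periodically.
\item $u_t+(u^2/2)_x=F$ and $F_t+\bar uF_x=-4cu$. Each $X(\cdot,\xi)$ is locally Lipschitz, with $X_t=\bar u(t,X)$ a.e.
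\item For $0<t<t_1$ and a.e.\ $\xi$, we have $\sigma-S\le\sqrt j$. Moreover, $(A,B)(\cdot,\xi)$ is constant during the times at which $\sigma$ lies in $[\sigma(t)-\sqrt{j(t,\xi)},\sigma(t)]$.
\item If $c>0$, then the state is constant for $t\ge t_1$, with $\Delta\le0$. For $0<t<t_1$, we have $S(t_1)\ge\sigma(t)$ wherever $(S,\Pi)(t_1)\ne(S,\Pi)(t)$.
\item If the function $Y$ of the initial state is nondecreasing for all $t<T$, then the state is constant on $[0,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $t<t_1$ we divide each period into finitely many intervals on which $(S,\Pi)$ is constant. These are of two kinds. On a \emph{shock}, $J=0$ and $S>\sigma$. On a \emph{cell}, $J>0$ except at the instant of its creation, and either $\Delta\le0$ or $S>\sigma$. A cell is \emph{collapsing} if $\Delta\ge0$ and $S>\sigma$. By \eqref{id3}, only on collapsing cells can $J$ reach zero, and then $S\ge\sigma$. At $t=0$ we have $J=1$, and all intervals are cells.

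\smallskip\noindent
{\it Evolution.} On cells, $(A,B)$ is kept fixed. Each cell thus carries a velocity field that is affine in $x$. A shock lies between two cells with velocity fields $u_l,u_r$ and Jacobians $J_l,J_r>0$. We move its position by the linear differential equation
$$x'=\tfrac12(u_l+u_r)(t,x).$$
Its endpoints $\xi_l(t)<\xi_r(t)$ are the labels of the two cells that are located at $x(t)$. On $[\xi_l,\xi_r]$ we interpolate $(A,B)$ affinely, so that $X=x(t)$ there. By \eqref{id3}, the jump is
$$d:=u_l-u_r=2(S-\sigma)(\xi_r-\xi_l).$$
Also $J_l\xi_l'=-d/2$ and $J_r\xi_r'=d/2$. So the shock grows while $d>0$.

\smallskip\noindent
{\it Events.} We continue until the first time at which the image of some cell shrinks to a point or some $d$ vanishes. By monotonicity of $\xi_l$ and $\xi_r$, the state has a limit at that time. We then interpolate $(A,B)$ affinely on each cluster. A cluster consists of shocks and collapsing cells, so its new values satisfy $S\ge\sigma$, and $\Delta=(\sigma-S)^2$ because $J=0$. If $S>\sigma$, the cluster is a shock. If $S=\sigma$, we declare it an \emph{emitted} cell. On an emitted cell $\Delta=0$ and $S$ is the value of $\sigma$ at emission, so that $j=(\sigma-S)^2>0$ afterwards. The neighbors of a cluster have $J>0$, and the evolution can be restarted.

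Consider the following count over one period:
$$2\,\#\{\text{shocks and collapsing cells}\}+\#\{\text{cells}\}.$$
Each cluster involved in an event contains a shock or a collapsing cell. If it becomes a shock, the first term does not increase and a cell has disappeared. If it is emitted, the first term drops by at least $2$ and at most one cell is added. So there are only finitely many events in $[0,t_1)$.

If $c>0$, then $\sigma\to\infty$ as $t\uparrow t_1$, so no collapsing cell is left near $t_1$. No shock is left either, since its length does not decrease, $S>\sigma$ on it, and $\int|S|$ is bounded. Hence $\Delta\le0$, and we keep the state fixed from then on. This gives $J=(y_1+Sy_2)^2-\Delta y_2^2\ge0$, and $V=0$ where $J=0$ by \eqref{id1}.

\smallskip\noindent
{\it The properties.} Property $(i)$ is clear. The equations in $(ii)$ hold classically inside the cells. The functions $u$ and $F$ are continuous across the boundary between two cells, and shocks move with speed $\bar u$. Both functions are continuous in time with values in $L_1$, also at events. This proves $(ii)$.

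The inequality in $(iii)$ follows from \eqref{id3}, because $\Delta\le0$ or $S\ge\sigma$ everywhere. A label in a cell has been in it since $t=0$ or since the cell was emitted, and emission took place when $\sigma$ had the value $\sigma(t)-\sqrt j$. This gives the rest of $(iii)$. For $(iv)$, a label whose values change after time $t$ ends in a cell emitted no earlier than $t$.

For $(v)$, the first shock can only come from the collapse of a cell with $\Delta>0$. The initial state has $J<0$ on that cell immediately afterwards. Events that involve only cells with $\Delta=0$ do not change the state.
\end{proof}

\subsection{Passage to the limit}
Apply Lemma \ref{front} to the affine interpolant of $(A_0,B_0)$ at the nodes $k/n$, and mark the resulting objects by a superscript $n$. Affine interpolation replaces $(S,\Pi)$ by its mean over an interval. By Jensen's inequality and the de la Vall\'ee Poussin criterion, the functions $(S^n,\Pi^n)(t)$ are therefore equi-integrable, uniformly in $n$ and $t$. The functions $A^n$ and $B^n-c\xi$ are uniformly bounded and equicontinuous in $\xi$.

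It follows that $u^n$ and $F^n$ are bounded in $BV(\S)$, locally uniformly in time. By Lemma \ref{front}$(ii)$, they are uniformly Lipschitz in time with values in $L_1$ on bounded intervals. Along a subsequence, locally uniformly in $t$,
$$X^n\to X\ \text{ uniformly},\qquad u^n\to u\ \text{ and }\ F^n\to F\ \text{ in }L_1(\S).$$
In particular, $u_t+(u^2/2)_x=F$.

For each $t$, fix a uniform limit point $(A,B)(t)$ of $(A^n,B^n)(t)$. It is a state, and its derivatives are weak $L_1$ limits of $(S^n,\Pi^n)(t)$. Its function $Y(t,\cdot)$ is $X(t,\cdot)$. If $x=X(t,\xi)$ with $\xi$ in no cluster, then the labels at $x$ in the approximations converge to $\xi$. So this state generates $u(t)$ and $F(t)$, and \eqref{push} holds.

The same argument applies to limit points of $(A,B)(t)$ as $t\downarrow0$. Since there are no clusters at $t=0$, the isomorphism in \eqref{Y} shows that
\begin{equation}\label{init}
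(A,B)(t)\to(A_0,B_0)\quad\text{uniformly as }t\downarrow0.
\end{equation}
If $c>0$, we take the same state for all $t\ge t_1$. It has $\Delta\le0$, by convexity.

\begin{lem}\label{limit}
\begin{enumerate}[$(i)$]
\item We have $u_-\ge u_+$, and for every $\xi$, $X_t=\bar u(t,X)$ for a.e.\ $t$.
\item $\mu_t+(\bar u\mu)_x+4cu_x=0$.
\item If $t<t_1$ and $\xi$ lies in no cluster during $[0,t]$, then $X(\cdot,\xi)=\varphi(\cdot,\xi)$ on $[0,t]$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the strip argument of Dafermos \cite{D}. For a Lipschitz curve $x(t)$ and a.e.\ $\epsilon_1<\epsilon_2$, the equation for $u$ gives
\begin{equation}\label{strip}
\frac d{dt}\int_{x+\epsilon_1}^{x+\epsilon_2}u\,dy=-\frac12\Bigl[(u-x')^2\Bigr]_{x+\epsilon_1}^{x+\epsilon_2}+\int_{x+\epsilon_1}^{x+\epsilon_2}F\,dy .
\end{equation}
Letting $\epsilon_1\uparrow0$ and $\epsilon_2\downarrow0$ shows that $x'=\bar u(t,x)$ at a.e.\ time at which $u_-\ne u_+$ on the curve.

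\smallskip\noindent
{\it Proof of $(i)$.} For $0<t<t_1$, Lemma \ref{front}$(iii)$ and \eqref{id3} give
$$V^n\le2(y_2'/y_2)J^n+2\sqrt{J^n}/y_2.$$
By the Cauchy-Schwarz inequality, $u^n(t,z)-u^n(t,x)\le C(t)\sqrt{z-x}$ for $0<z-x<1$. Hence $u_-\ge u_+$. Averaging this inequality over short intervals on either side of $X^n$ shows that all limit points of $\bar u^n(t,X^n)$ lie in $[u_+(t,X),u_-(t,X)]$. By Fatou's lemma, so does $X_t$ for a.e.\ $t$. Together with the consequence of \eqref{strip} above, this gives $X_t=\bar u(t,X)$.

For $t\ge t_1$ the state is fixed, and $V=0$ where $J=0$ by \eqref{id1}. So $u$ is continuous and $X_t=U=u(t,X)$.

\smallskip\noindent
{\it Proof of $(ii)$.} Write $\mathcal L\nu=\nu_t+(\bar u\nu)_x$. Then $\mathcal L(dx)=u_x$, and $\mathcal Lu_x=\frac12\mu-2c$ by the chain rule. By $(i)$, the measure $X_\#d\xi$ satisfies $\mathcal L(X_\#d\xi)=0$. By \eqref{id2} and \eqref{push},
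$$X_\#d\xi=y_2'^2\,dx-y_2y_2'u_x+\tfrac14y_2^2\mu.$$
Applying $\mathcal L$ and using $y_2''=-cy_2$, we find $y_2^2(\mathcal L\mu+4cu_x)=0$. The zeros of $y_2$ are isolated and $\mu$ is weakly continuous, so $(ii)$ follows.

\smallskip\noindent
{\it Proof of $(iii)$.} At every time in $[0,t]$, the functions $u$ and $F$ are continuous at $x=X(\cdot,\xi)$, with values $U$ and $\Phi$. Also $x'=u$ a.e. So the first term on the right of \eqref{strip} is nonpositive for the strip $[x,x+\epsilon]$ and nonnegative for the strip $[x-\epsilon,x]$. Dividing by $\epsilon$ and letting $\epsilon\to0$ gives $x''=F(t,x)$.

By \eqref{id2}, $x-y_2y_2'x'+\frac12y_2^2x''=\xi$. The general solution of this equation is $y_1^2\xi+2y_1y_2A^*+y_2^2B^*$ with constants $A^*,B^*$. Then $(A,B)(\cdot,\xi)=(A^*,B^*)$ at a.e.\ time, and \eqref{init} identifies the constants.
\end{proof}

Let $O(t)$ be the union of the interiors of all clusters of $X$ at times in $[0,t]$. A label outside $O(t)$ that belongs to one of these clusters is an endpoint of a component of $O(t)$. Hence
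\begin{equation}\label{count}
\text{all but countably many }\xi\notin O(t)\text{ lie in no cluster during }[0,t].
\end{equation}
The next lemma shows that no oscillations survive in the limit.

\begin{lem}\label{structure}
For every $t\ge0$ and a.e.\ $\xi$ with $J(t,\xi)>0$,
\begin{equation}\label{Delta}
4\Delta(t,\xi)=\rho_0(\xi)^2\,\one_{\{\xi\notin O(t)\}}.
\end{equation}
If $c>0$, then a.e.\ $\xi$ with $\rho_0(\xi)\ne0$ belongs to $O(t)$ for some $t<t_1$.
\end{lem}

\begin{proof}
The case $t=0$ is clear. For $0<t<t_1$ we use $\sigma$ as the time variable and put $Z=X/y_2^2$, so that $Z_\xi=j$.

\smallskip\noindent
{\it Step 1.} If $j=Z_\xi(\sigma_0,\xi)$ exists and is positive, then
\begin{equation}\label{free}
Z(\sigma,\xi)=\sigma^2\xi-2\sigma A(\sigma_0,\xi)+B(\sigma_0,\xi)\qquad\text{for }\sigma_0-\sqrt j\le\sigma\le\sigma_0.
\end{equation}
Indeed, the difference quotients of $Z^n(\sigma_0,\cdot)$ converge to those of $Z(\sigma_0,\cdot)$. So there are labels $\xi_n\to\xi$, interior to cells, with $\liminf j^n(\sigma_0,\xi_n)\ge j$. Apply Lemma \ref{front}$(iii)$ to $\xi_n$ and pass to the limit.

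\smallskip\noindent
{\it Step 2.} Fix $t\in(0,t_1)$ and let $\sigma_0=\sigma(t)$. We consider only labels with $Z_\xi(\sigma_0,\xi)>0$. For all but countably many of those outside $O(t)$, we have $X(\cdot,\xi)=\varphi(\cdot,\xi)$ on $[0,t]$, by \eqref{count} and Lemma \ref{limit}$(iii)$. Comparison with \eqref{free} gives $(A,B)(t,\xi)=(A_0,B_0)(\xi)$. Differentiating in $\xi$ proves \eqref{Delta} a.e.\ outside $O(t)$.

\smallskip\noindent
{\it Step 3.} Let $(e(\xi),\sigma_0]$ be the largest interval on which the identity in \eqref{free} holds. Differentiating that identity in $\xi$, we find for a.e.\ $\xi$ and all rational $\sigma\in(e,\sigma_0)$ that
$$0\le Z_\xi(\sigma,\xi)=g(\sigma):=(\sigma-S)^2-\Delta,$$
where $S$ and $\Delta$ are evaluated at $(t,\xi)$.

Suppose that $e$ is finite. Step 1 at a rational time $\sigma$ shows that $Z(\cdot,\xi)$ is a polynomial on $[\sigma-\sqrt{g(\sigma)},\sigma]$. By maximality, $e\le\sigma-\sqrt{g(\sigma)}$. Thus $0\le g(\sigma)\le(\sigma-e)^2$ as $\sigma\downarrow e$. So $g$ has a double zero, and $\Delta=0$.

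Suppose that $e=-\infty$ and $\xi\in O(t)$. Then $Z(\hat\sigma,\cdot)$ is constant near $\xi$ for some $\hat\sigma\le\sigma_0$. We may assume that $\xi$ is a density point of $\{e=-\infty\}$ at which $(A,B)(t)$ is differentiable. Then $g(\hat\sigma)=0$. Since $g\ge0$ on $(-\infty,\sigma_0]$ and $g(\sigma_0)>0$, this zero is double, and again $\Delta=0$. This proves \eqref{Delta} for $t<t_1$.

\smallskip\noindent
{\it Step 4.} Let $c>0$. For a.e.\ $\xi\notin\bigcup_{t<t_1}O(t)$ we have $X(\cdot,\xi)=\varphi(\cdot,\xi)$ on $[0,t_1)$. Hence, for a.e.\ such $\xi$, $(P-\sigma)(Q-\sigma)\ge0$ for all rational $\sigma$. This forces $P=Q$, and the last assertion follows.

By Lemma \ref{front}$(iv)$, the set on which $(S^n,\Pi^n)(t)$ differs from $(S^n,\Pi^n)(t_1)$ has measure at most $C/\sigma(t)$ for $t$ near $t_1$. Equi-integrability and weak lower semicontinuity give $(S,\Pi)(t)\to(S,\Pi)(t_1)$ in $L_1$ as $t\uparrow t_1$. In particular $J(t)\to1$ in $L_1$. Passing to the limit in measure in \eqref{Delta}, we get $\Delta(t_1)=0$. So both sides of \eqref{Delta} vanish a.e.\ for $t\ge t_1$.
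\end{proof}

\subsection{The density}
By \eqref{Delta}, the mass of the labels in $O(t)$ must not contribute to $\rho^{ac}$, even after these labels have been emitted again. We therefore pass this mass on to dyadic labels.

\begin{lem}\label{density}
There is a weakly continuous solution of $\rho_t+(\bar u\rho)_x=0$ with $\rho(0)=\rho_0$ such that, for every $t$,
\begin{equation}\label{rho}
\rho(t)=X(t,\cdot)_\#\bigl(\rho_0\one_{\R\setminus O(t)}\,d\xi\bigr)+\rho^{p}(t),
\end{equation}
where $\rho^p(t)$ is purely atomic with total variation at most $\int_{O(t)}|\rho_0|$, the integral being taken over one period.
\end{lem}

\begin{proof}
Let $D_k=2^{-k}\mathbb Z$ for $k\geq0$, and fix $K$. The \emph{level} of a point of $D_K$ is the least $k$ such that it lies in $D_k$. All other points have level $\infty$. Clusters have length less than $1$, so a cluster that meets $D_K$ has a unique point of lowest level.

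To each $\xi$ we assign a carrier $\pi^K(t,\xi)$, starting with $\pi^K(0,\xi)=\xi$. At the first time at which the carrier lies in a cluster containing a point of lower level, it is replaced by the point of lowest level in that cluster. This rule is then repeated. The first time exists by continuity of $X$, and there are at most $K+1$ replacements. The replacement times, and hence $\pi^K$, are Borel in $\xi$.

The path $t\mapsto X(t,\pi^K(t,\xi))$ is continuous and has velocity $\bar u$ a.e., by Lemma \ref{limit}$(i)$. So the image $\rho^K(t)$ of $\rho_0\,d\xi$ under these paths solves the continuity equation. The measures $\rho^K(t)$ are bounded and weakly equicontinuous in $t$. A subsequence therefore converges weakly, for every $t$, to some $\rho(t)$.

Fix $t$. By \eqref{count}, $\pi^K(t,\xi)=\xi$ for a.e.\ $\xi\notin O(t)$. If $\xi\in O(t)$, then some closed dyadic interval $I\ni\xi$, of length $2^{-k(\xi)}$, lies in a cluster at a time $t'\le t$. We claim that
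$$\pi^K(t,\xi)\in D_{k(\xi)}\qquad\text{for all }K\ge k(\xi).$$
Indeed, a replacement can move the carrier out of the interior of $I$ only within a cluster that contains an endpoint of $I$. The new carrier then lies in $D_{k(\xi)}$. If the carrier is still interior to $I$ at time $t'$, such a replacement occurs then. Since levels never increase, the claim follows.

Thus, for $K\ge k$, the measure $\rho^K(t)$ is the sum of three terms: the first term of \eqref{rho}, a measure on the finite set $X(t,D_k)\subset\S$, and a remainder. The total variation of the remainder is at most $\int_{\{\xi\in O(t):\,k(\xi)>k\}}|\rho_0|$, which tends to zero as $k\to\infty$. Hence the sequence $\rho^K(t)$ is relatively compact in total variation. So the subsequence converges to $\rho(t)$ in that norm, and \eqref{rho} holds. Consequently $\bar u\rho^K(t)\to\bar u\rho(t)$ for every $t$, and the equation passes to the limit by dominated convergence.
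\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Conditions $(a)$--$(c)$ of Definition \ref{entropy} have been established, and $\mu(t)(\S)=4c$ because $F$ is periodic.

The map $X(t,\cdot)$ is absolutely continuous. So a.e.\ $x$ is the image of a unique label with $J>0$, and $\{J=0\}$ has a null image. By \eqref{push} and \eqref{rho}, at such points
$$u_x^{ac}=\frac VJ,\qquad\mu^{ac}=\frac{4E}J,\qquad\rho^{ac}=\frac{\rho_0\one_{\R\setminus O(t)}}J .$$
By \eqref{id1} and \eqref{Delta},
$$\mu^{ac}=\frac{V^2-4\Delta}{J^2}=(u_x^{ac})^2-(\rho^{ac})^2.$$
This proves $(d)$.

For $t<T_c$, the function $\varphi(t,\cdot)$ is nondecreasing, and so are its affine interpolants. Lemma \ref{front}$(v)$ then gives $X=\varphi$. Almost every label with $\rho_0\ne0$ has $ab>0$ on $[0,t]$, and hence lies outside $O(t)$. So $\rho^p(t)=0$, and we recover \eqref{phi}.

Finally, let $c>0$ and $t\ge t_1$. The state is fixed, $u$ is continuous, and the coefficients in \eqref{Y} have period $t_1$. By the last assertion of Lemma \ref{structure}, the first term of \eqref{rho} vanishes.
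\end{proof}

\begin{rem}
If $\rho_0\not\equiv0$, then by Theorem \ref{sharp} the solution of Theorem \ref{global} cannot have $u\in C$, $u_x,\rho\in L_2$ and $\mu=(u_x^2-\rho^2)\,dx$ on any interval $[0,T)$ with $T>T_c$. The enlargement of the solution class is therefore necessary. We do not prove uniqueness in the class of Definition \ref{entropy}. In particular, the placement of the atoms of $\rho$ in Lemma \ref{density} involves a choice. Whether $u_x$ and $\mu$ are determined by the data remains open.
\end{rem}

\end{document}
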